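\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\bbd}{\bar\partial}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

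\centerline{\Large\bf ASYMPTOTICALLY HOLOMORPHIC EMBEDDINGS}
\bigskip
\centerline{\Large\bf OF OPTIMAL THICKNESS IN GRASSMANNIANS}
\vskip 1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc Abstract}
{\small Mu\~noz, Presas and Sols showed that a closed integral symplectic
$2n$-manifold has asymptotically holomorphic embeddings $\phi_k$ in a fixed
Grassmannian $\Gr(r,N)$, of complex dimension $D$. Their argument gives no
estimate for the injectivity of $\phi_k$. We prove that, for $N\geq N_0(n,r)$,
the image can be given an embedded tubular neighbourhood of radius
$c\,k^{-n/(2D-2n)}$. This is optimal up to the constant, because the
neighbourhood then fills a definite fraction of the Grassmannian. For all the
values of $N$ in their theorem we obtain the radius
$c\,(k\log^2k)^{-n/(2D-4n)}$. On a K\"ahler manifold the embeddings are
holomorphic. The optimal construction uses orders in division algebras to pack
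the Grassmannian with disjoint complex tori.}

\vskip 1cm

\section{Introduction and statement of the main results}\label{intro}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$,
and let $L$ be a hermitian line bundle on $M$ with a connection of curvature
$-i\omega$. Fix a compatible almost complex structure $J$, with metric $g$, and
a hermitian bundle $E$ of rank $r$ with a unitary connection. Put
$E_k=E\ox L^{\ox k}$ and $g_k=kg$, and let $d_k$ be the distance of $g_k$. By
the {\it K\"ahler case} we mean that $J$ is integrable and the curvature of $E$
has type $(1,1)$, so that $E_k$ is holomorphic.

Donaldson \cite{Do96} and Auroux \cite{Au97} showed that for large $k$ the
bundles $E_k$ have many sections which are nearly holomorphic. Taking $N$ such
sections one can try to embed $M$ in the Grassmannian $\Gr(r,N)$. We give the
Grassmannian its standard K\"ahler structure, with distance $d$ and complex
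structure $J_0$. We write $S$ for its tautological bundle, $\SU=S^*$, and
$$ D=r(N-r) $$
for its complex dimension. For $r=1$ the target is $\CP^D$.

\begin{definition}
A sequence of embeddings $\phi_k:M\to\Gr(r,N)$ is asymptotically holomorphic
if, in the metrics $g_k$, one has $|d\phi_k(v)|\geq\gamma|v|$ for a fixed
$\gamma>0$, and $|\nabla^p\phi_k|=O(1)$,
$|\nabla^{p-1}\bbd\phi_k|=O(k^{-1/2})$ for every $p\geq1$.

The thickness $\tau(\phi)$ of an embedding $\phi$ is the supremum of the $t$
such that the exponential map embeds the open normal disc bundle of radius $t$
of $\phi(M)$.
\end{definition}

The thickness is also known as the reach, or the normal injectivity radius.

Mu\~noz, Presas and Sols \cite[Theorems 1.2 and 1.4]{MPS} proved that
asymptotically holomorphic embeddings with $\phi_k^*\SU\cong E_k$ exist whenever
\begin{equation}\label{range}
 N\geq n+r,\qquad D>2n .
\end{equation}
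Their estimates are uniform at the infinitesimal level. Double points, however,
are removed by an unspecified generic perturbation, so nothing is said about
$\tau(\phi_k)$. Auroux's transversality theorem \cite{Au01} extends the
infinitesimal part to jets of any order, but it also concerns one point of $M$
at a time. The embeddings of \cite{BU00,SZ02,MM08,LMM20} are asymptotically
isometric, and Sun \cite{Su12} proved that the Kodaira embeddings of a K\"ahler
manifold by the complete linear systems have thickness bounded below. In all of
these the dimension of the target grows like $k^n$.

In a fixed target the thickness has to tend to zero. Our main result determines
the best possible rate as soon as $N$ exceeds a bound depending only on $n$ and
$r$.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item Suppose $D>n$. There is $C>0$ such that, for $k$ large, every smooth
embedding $\phi:M\to\Gr(r,N)$ with $\phi^*\SU\cong E_k$ satisfies
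$\tau(\phi)\leq C\,k^{-n/(2D-2n)}$.
\item There is an integer $N_0=N_0(n,r)$ such that for every $N\geq N_0$ there
are $c>0$ and an asymptotically holomorphic sequence of embeddings
$\phi_k:M\to\Gr(r,N)$, defined for $k$ large, with $\phi_k^*\SU\cong E_k$ and
$$ \tau(\phi_k)\geq c\,k^{-n/(2D-2n)} . $$
The volumes of the corresponding embedded tubes are bounded below independently
of $k$. In the K\"ahler case the $\phi_k$ are holomorphic.
\end{enumerate}
\end{theorem}

The second result has a weaker exponent. It holds in the whole range
\eqref{range}, and it is obtained by a small perturbation of arbitrary sections.
(Asymptotically holomorphic sections, and the map $\Gr(s)$ defined by a section
$s$, are recalled in Section \ref{prelim}.)

\begin{theorem}\label{all}
Assume \eqref{range}. Let $s_k$ be asymptotically holomorphic sections of
$\C^N\ox E_k$ and let $\alpha>0$. Then there are $c>0$ and, for $k$ large,
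asymptotically holomorphic sections $\sigma_k$ with
$|\sigma_k-s_k|_{C^1,g_k}<\alpha$, such that $\phi_k=\Gr(\sigma_k)$ is an
asymptotically holomorphic sequence of embeddings and
$$ \tau(\phi_k)\geq c\,(k\log^2k)^{-n/(2D-4n)} . $$
In the K\"ahler case the $\sigma_k$ are holomorphic.
\end{theorem}

Estimated transversality to a fixed complex submanifold is a $C^1$-open
condition. It is the condition from which \cite{MPS} obtain determinantal
submanifolds, and Theorem \ref{all} can be applied without losing it.

The number $N_0$ given by our proof is very large. For $N<N_0$ satisfying
\eqref{range} we do not determine the optimal exponent. We only place it
between $n/(2D-2n)$ and $n/(2D-4n)$.

A thick tube leaves room to absorb $\bbd\phi_k$ in the complex structure of the
target.

\begin{corollary}\label{pseudo}
Let $p\geq1$, $N\geq n+r$ and $D>(p+2)n$. There are almost complex structures
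$J_k$ on $\Gr(r,N)$, converging to $J_0$ in $C^p$, for which the embeddings of
Theorem \ref{all} are exactly $(J,J_k)$-holomorphic.
\end{corollary}

For instance, $(M,J)$ is an almost complex submanifold of $\CP^{3n+1}$ for
structures arbitrarily $C^1$-close to the standard one.

The closest results on thickness that we know are those of Gromov and Guth
\cite{GG12}. Extending work of Kolmogorov and Barzdin, they embed simplicial
complexes in a euclidean ball with the analogue of the exponent of Theorem
\ref{main}, up to logarithms. They first take a random map and then bend it at
the scale of the thickness, with an argument of local lemma type. Our proof of
Theorem \ref{all} is a random construction in the same spirit. The bending is
not available to us, because a nearly holomorphic map is rigid below the unit
$g_k$-scale, and we replace it by an arithmetic construction. Its starting
point, Lemma \ref{cda}, is a reformulation of the non-vanishing determinant
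property of space--time codes built from division algebras
\cite{SRS03,BR03,EK06}.

Section \ref{prelim} contains the analytic tools and the proof of the upper
bound. Theorem \ref{all} and Corollary \ref{pseudo} are proved in Section
\ref{inject}. In Section \ref{packings} we fill a definite fraction of a
Grassmannian with disjoint thin tubes around complex tori. In Section
\ref{optimal} we cut $M$ into cells, wrap the cells around these tori, and
complete the proof of Theorem \ref{main}.

\section{Asymptotically holomorphic sections and tubular neighbourhoods}
\label{prelim}

From now on $k$ is large and norms on $M$ refer to $g_k$. The letters $c,C$
denote positive constants independent of $k$ and of the points under
consideration. For a vector bundle $F$ we write $F^T$ for the direct sum of $T$
copies of $F$.

\subsection{Regular sequences}
Sections $s_k$ of $\C^N\ox E_k$ are {\it asymptotically holomorphic} if
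$|\nabla^ps_k|=O(1)$ and $|\nabla^p\bbd s_k|=O(k^{-1/2})$ for all $p\geq0$. We
view a section $s$ as a bundle map $E_k^*\to\C^N$. If it is everywhere injective,
its image defines a map $\Gr(s):M\to\Gr(r,N)$, and $\Gr(s)^*\SU\cong E_k$. An
asymptotically holomorphic sequence is {\it regular} if, for some $\gamma>0$,
$$ |s_k(x)u|\geq\gamma|u|,\qquad |d\Gr(s_k)(v)|\geq\gamma|v| $$
for all $x\in M$, $u\in E_{k,x}^*$ and $v\in T_xM$. If the maps $\Gr(s_k)$ of a
regular sequence are injective, they form an asymptotically holomorphic sequence
of embeddings. We use the following known result.

\begin{proposition}[{\cite[Proposition 4.4]{MPS}; see also \cite{Au01}}]
\label{mps}
Assume \eqref{range}. For every $\alpha>0$, every asymptotically holomorphic
sequence of sections of $\C^N\ox E_k$ is within $C^1$-distance $\alpha$ of a
regular sequence.
\end{proposition}

\subsection{A correction operator}

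\begin{lemma}\label{correct}
There are linear operators $\Pi_k$ on the continuous sections of $E_k$ with the
following properties.
\begin{enumerate}
\item For all $p\geq0$,
$$|\nabla^p\Pi_ks(x)|\leq C_p\sup_y e^{-c\,d_k(x,y)}|s(y)|,\qquad
 |\nabla^p\bbd\Pi_ks|\leq C_pk^{-1/2}\|s\|_\infty .$$
In the K\"ahler case $\Pi_ks$ is holomorphic.
\item If $s$ is Lipschitz, then
$$\|\Pi_ks-s\|_\infty\leq
 C\big(\|\bbd s\|_\infty+k^{-1/2}\|s\|_\infty+k^{-1/2}\|\nabla s\|_\infty\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Around a point of $M$ take $g_k$-normal coordinates $z\in\C^n$, complex linear
at the origin, and trivialize $E_k$ by radial parallel transport. On a ball of
fixed $g$-radius, $J$, the volume form and the connection form differ from those
of the flat model by $O(k^{-1/2}(1+|z|)^2)$, together with all their
derivatives. The connection form of the flat model is
$\frac14\sum(z_jd\bar z_j-\bar z_jdz_j)$, and its $\bbd$-operator sends
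$fe^{-|z|^2/4}$ to $e^{-|z|^2/4}\bbd f$. Put
$$ P_k(x,y)=(2\pi)^{-n}\chi(d_1(x,y))\,e^{-d_k(x,y)^2/4}\,\mathcal T_{x,y}, $$
where $\chi$ is a cutoff function of small support, equal to $1$ near $0$, and
$\mathcal T_{x,y}$ is parallel transport from $y$ to $x$ along the short
geodesic. The comparison above, centred at $y$, shows that the sections
$P_k(\cdot,y)$ are asymptotically holomorphic, with Gaussian decay in all the
bounds. They are Donaldson's localized sections. Hence the operator with kernel
$P_k$, with respect to the volume form of $g_k$, satisfies the estimates in (1).

Let $\eta$ be the bracket in (2). Centre the coordinates at $x$ and put
$f=e^{|z|^2/4}s$. For the standard complex structure we have
$|\bbd f|\leq C\eta(1+|z|)^2e^{|z|^2/4}$. The Cauchy--Pompeiu formula on the
disc $\{\zeta z:|\zeta|\leq1\}$ gives
$$ \Big|f(0)-\frac1{2\pi}\int_0^{2\pi}f(e^{it}z)\,dt\Big|
 \leq C\eta(1+|z|)^3e^{|z|^2/4}. $$
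Integrate against the rotation invariant weight $(2\pi)^{-n}\chi e^{-|z|^2/2}$,
whose total mass is $1+O(k^{-1/2})$. This yields (2).

In the K\"ahler case we take instead for $\Pi_k$ the Bergman projection, with
kernel $B_k$ with respect to the volume form of $g_k$. By \cite{MM15},
$|\nabla^pB_k(x,y)|\leq C_pe^{-c\,d_k(x,y)}$, which gives (1). The leading term
of the off-diagonal expansion of Dai, Liu and Ma
(see \cite[Theorem 4.2.1]{MM07}) gives
$|B_k-P_k|(x,y)\leq Ck^{-1/2}e^{-c\,d_k(x,y)}+O(k^{-\infty})$. So the two
operators differ by $O(k^{-1/2})$ on $L^\infty$, and (2) still holds.
\end{proof}

If $s_k$ is asymptotically holomorphic, then $\Pi_ks_k-s_k$ tends to zero
uniformly and is bounded in every $C^p$. Therefore it tends to zero in every
$C^p$.

\subsection{Bounds for the thickness}

\begin{lemma}\label{criterion}
Let $s_k$ be regular and $\phi_k=\Gr(s_k)$. There are $\rho,c\in(0,1)$,
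depending on the sequence only through $\gamma$ and its $C^3$ bounds, such that
\begin{enumerate}
\item $d(\phi_k(x),\phi_k(y))\geq c\,d_k(x,y)$ if $d_k(x,y)\leq\rho$;
\item if $d(\phi_k(x),\phi_k(y))\geq\e>0$ whenever $d_k(x,y)\geq\rho$, then
$\phi_k$ is an embedding and $\tau(\phi_k)\geq\min\{c,\e/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal exponential map of the immersion $\phi_k$ is uniformly bounded in
$C^2$ near the zero section, and along that section its differential has a
uniformly bounded inverse. By the inverse function theorem it is a uniformly
bi-Lipschitz diffeomorphism on the normal vectors of length less than $c$ over
any ball of radius $\rho$. This proves (1). In (2), suppose that two normal
vectors of length less than $\min\{c,\e/2\}$ have the same image. Their base
points have images at distance less than $\e$, so they lie in one such ball.
Hence the vectors coincide.
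\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Put $\tau=\tau(\phi)$, which is at most the diameter of the Grassmannian. Normal
geodesics have no focal points before time $\tau$. Apply the index form to
$(1-t/\tau)v(t)$, where $v$ is parallel and initially tangent to $\phi(M)$. This
bounds the second fundamental form by $C/\tau$. By the Jacobi equation, the
Jacobian of the normal exponential map is then $1+O(t/\tau)$ on vectors of
length $t\leq\tau$, so it is at least $1/2$ for $t\leq c\tau$.

The K\"ahler class of the Grassmannian is a multiple of $c_1(\SU)$, and
$\phi^*c_1(\SU)=c_1(E)+rk[\omega/2\pi]$. By Wirtinger's inequality $\phi(M)$ has
volume at least $ck^n$. Therefore
\begin{equation}\label{tube}
 \operatorname{vol}(\text{tube of radius }\tau)\geq c\,k^n\tau^{2D-2n}.
\end{equation}
The left hand side is at most the volume of $\Gr(r,N)$.
\end{proof}

\section{Estimated injectivity}\label{inject}

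We prove a slightly more general form of Theorem \ref{all}, in which only the
pairs of points up to a given distance are separated. It will be used again in
Section \ref{optimal}.

\begin{proposition}\label{lll}
Assume \eqref{range}. Let $s_k$ be asymptotically holomorphic sections of
$\C^N\ox E_k$, let $\alpha>0$ and let $1\leq R_k\leq k$. There is a regular
sequence $\sigma_k$, holomorphic in the K\"ahler case, such that
$|\sigma_k-s_k|_{C^1}<\alpha$ and $\phi_k=\Gr(\sigma_k)$ satisfies
$$ d(\phi_k(x),\phi_k(y))\geq c\,(R_k\log k)^{-n/(D-2n)}\min\{1,d_k(x,y)\}
 \quad\text{if } d_k(x,y)\leq R_k . $$
\end{proposition}

Theorem \ref{all} follows by taking $R_k=\sqrt k\,\diam(M,g)$ and applying Lemma
\ref{criterion}.

\subsection{Proof of Proposition \ref{lll}}
We use the local lemma of Erd\H os and Lov\'asz \cite{EL75} in the following
form. Consider finitely many events, each determined by a subset of a family of
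independent random variables. Suppose that each event has probability at most
$p$ and shares variables with at most $\Delta\geq1$ other events. If
$4p\Delta\leq1$, then with positive probability none of them occurs.

By Proposition \ref{mps} we may suppose $s_k$ regular. Applying $\Pi_k$, we may
also suppose it holomorphic in the K\"ahler case. Let $\{x_i\}$ be a maximal
$1$-separated subset of $(M,d_k)$. Let $B_i$ be the closed unit ball around
$x_i$, and $z^i$ the normal coordinates at $x_i$. Given complex affine maps
$\ell_i:\C^n\to\C^N\ox E_{k,x_i}$ with coefficients of norm at most $\delta$,
put
$$ \sigma=s_k+\sum_i\Pi_k\big(P_k(\cdot,x_i)\,\ell_i(z^i)\big),
 \qquad\phi=\Gr(\sigma). $$
By Lemma \ref{correct} these sections are asymptotically holomorphic, and
holomorphic in the K\"ahler case. The $i$-th summand decays exponentially away
from $x_i$, and it differs from $P_k(\cdot,x_i)\ell_i(z^i)$ by
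$O(k^{-1/2}|\ell_i|)$. Fix $\delta$ so small that all the sections $\sigma$ are
regular with uniform constants and are as $C^1$-close to $s_k$ as required. Let
$\rho$ be given by Lemma \ref{criterion} for all of them. Choose the $\ell_i$
independently and uniformly in the ball of radius $\delta$.

We claim that
\begin{equation}\label{prob}
 \operatorname{Prob}\{d(\phi(x),\phi(y))\leq t\}\leq Ct^{2D}
 \qquad\text{if } d_k(x,y)\geq\rho/2 .
\end{equation}
Let $x\in B_i$ and $y\in B_j$, where $i=j$ is allowed. There is a scalar affine
function $f$ with bounded coefficients such that $f(z^i(x))=1$ and
$P_k(\cdot,x_i)f(z^i)$ vanishes at $y$. The same holds with the roles of $x$ and
$y$ exchanged. So, when the other variables are fixed, the linear part of the
affine map $(\ell_i,\ell_j)\mapsto(\sigma(x),\sigma(y))$ has a right inverse of
bounded norm. Hence $(\sigma(x),\sigma(y))$ has bounded density. Its two
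components lie in a fixed compact set of injective matrices, on which the
projection to $\Gr(r,N)$ is a submersion. This proves \eqref{prob}.

Put $\e=c_0(R_k\log k)^{-n/(D-2n)}$, with $c_0>0$ to be chosen. For $k$ large we
have $k^{-2n}\leq\e\leq\rho/4$. Let $I_{ij}$ be the set of indices $l$ such that
$x_l$ is within distance $A\log k$ of $x_i$ or $x_j$. If $A$ is a large
constant, changing the variables outside $I_{ij}$ moves $\phi$ by at most
$k^{-2n}$ on $B_i\cup B_j$.

For $d_k(x_i,x_j)\leq R_k+2$, let $\mathcal E_{ij}$ be the following event: for
some values of the variables outside $I_{ij}$, there are $x\in B_i$ and
$y\in B_j$ with $d_k(x,y)\geq\rho$ and $d(\phi(x),\phi(y))\leq\e$. It depends
only on the variables in $I_{ij}$. Fix $\e$-nets of $B_i$ and $B_j$, each with
at most $C\e^{-2n}$ points. If $\mathcal E_{ij}$ occurs, then two net points at
distance at least $\rho/2$ have images at distance at most $C\e$. By
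\eqref{prob},
$$ \operatorname{Prob}(\mathcal E_{ij})\leq C\e^{2D-4n}
 =Cc_0^{2D-4n}(R_k\log k)^{-2n}. $$
An event sharing a variable with $\mathcal E_{ij}$ has one of its two centres
within distance $2A\log k$ of $x_i$ or $x_j$. There are at most
$C(R_k\log k)^{2n}$ such events. For $c_0$ small, the local lemma gives a choice
of the $\ell_i$ for which no $\mathcal E_{ij}$ occurs. This settles the pairs
with $\rho\leq d_k(x,y)\leq R_k$, and Lemma \ref{criterion}\,(1) settles the
others. \hfill$\Box$

\subsection{Proof of Corollary \ref{pseudo}}
Let $A_k$ be the real endomorphism of $\phi_k^*T\Gr(r,N)$ which vanishes on
normal vectors and sends $d\phi_k(v)$ to $-\bbd\phi_k(v)$. It is $O(k^{-1/2})$
together with all its derivatives. Let $t_k$ be the lower bound for the
thickness in Theorem \ref{all}. Extend $A_k$ by parallel transport along normal
geodesics, and cut it off inside the tube of radius $t_k$. The normal
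exponential map and its local inverses have uniformly bounded derivatives. So
the extension has $C^p$-norm $O(k^{-1/2}t_k^{-p})$, which tends to zero because
$pn<D-2n$. Put $J_k=(1+A_k)^{-1}J_0(1+A_k)$. Since
$(1+A_k)d\phi_k=\partial\phi_k$ is complex linear, $J_k\,d\phi_k=d\phi_k\,J$.
\hfill$\Box$

\section{Packings of holomorphic submanifolds}\label{packings}

In this Section all bundles and sections are holomorphic.

\subsection{Packings of vector bundles}

\begin{definition}
Let $F$ be a hermitian bundle of rank $q$ on a compact complex manifold. A
finite dimensional real space $\A$ of sections packs $F$ if there is $c>0$ such
that, for every $0<\e\leq1$, the unit ball of $\A$ contains at least
$c\,\e^{-2q}$ sections, any two of which differ by at least $\e$ at every point.
\end{definition}

The choice of norms and the radius of the ball only affect $c$. We say that a
space of sections of $F$ packs a quotient $F/F'$ if its image does. If $\A'$
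packs a subbundle $F'\subset F$ and $\A''$ packs $F/F'$, then $\A'+\A''$ packs
$F$. Indeed, two sums $\sigma'+\sigma''$ are separated in $F/F'$ if their second
terms differ, and in $F'$ otherwise.

\begin{lemma}\label{cda}
If $F$ is generated by a complex space $W$ of sections and $T\geq\dim W$, then
$W^T$ packs $F^T$.
\end{lemma}

\begin{proof}
There is a central division algebra of degree $T$ over $\Q(i)$. Explicit ones
are given in \cite{EK06}. An order in it is a lattice $\mathfrak O$ in the space
of complex $T\times T$ matrices. The determinant of a non-zero $X\in\mathfrak O$
is its reduced norm, a non-zero Gaussian integer, so $|\det X|\geq1$.

A surjection $\C^T\to W$ gives surjections $e_y:\C^T\to F_y$, and a matrix $X$
gives the section $y\mapsto e_yX$ of $F^T$, which belongs to $W^T$. Let
$q=\rk F$, and let $X\in\mathfrak O$ satisfy $0<|X|\leq2H$. In a unitary basis
adapted to $\ker e_y$, the matrix $X$ has $q$ rows of norm at most $C|e_yX|$.
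Hadamard's inequality gives
$$ 1\leq|\det X|\leq C\,|e_yX|^qH^{T-q}. $$
Hence the sections defined by the matrices $X/H$, with $X\in\mathfrak O$ and
$|X|\leq H$, differ from one another by at least $\e=cH^{-T/q}$ at every point.
Their number is at least $cH^{2T^2}$, which is a constant times $\e^{-2qT}$.
\end{proof}

\subsection{Packings of submanifolds}

\begin{definition}
Let $F$ be a bundle of rank $r$ on a compact complex $n$-manifold $B$. A packing
family for $(B,F)$ in $\Gr(r,N)$ is a family of sections $s_a$ of $\C^N\ox F$,
depending smoothly on a parameter $a$ in a finite dimensional real vector space,
such that
\begin{enumerate}
\item $\Gr(s_0)$ is defined everywhere and is an embedding;
\item for every small $\delta>0$ there is $c>0$ such that, for all $0<\e\leq1$,
there are at least $c\,\e^{-(2D-2n)}$ parameters with $|a|\leq\delta$ whose
images $\Gr(s_a)(B)$ are at mutual distance at least $\e$.
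\end{enumerate}
\end{definition}

It would not be enough to pack the normal bundle of $B$, because the non-linear
terms of a deformation of $B$ can be much larger than $\e$. For this reason we
use Lemma \ref{cda} only in directions which are exactly linear. The remaining
directions are filled by a smooth fibration with complex leaves, of the same
kind as the twistor fibration of $\CP^3$.

\begin{proposition}\label{packB}
Let $B\subset\Gr(r,N')$ be a compact complex submanifold of dimension $n$. Then
$(B,\SU|_B)$ has a packing family in $\Gr(r,N'')$ for some $N''$.
\end{proposition}

\begin{proof}
Write $V=\C^{N'}$, $G=\Gr(r,N')$, $\SO(1)=\det\SU$ and
$\fg=\operatorname{End}V$. The action of $\operatorname{GL}(V)$ gives a
surjection of the trivial bundle $\fg$ onto the normal bundle $\nu$ of $B$ in
$G$. Thus $\nu^*$ is a subbundle of the trivial bundle $\fg^*$ on $B$, and we
put $\SF=\fg^*/\nu^*$. A hermitian product on $\fg$ gives an antilinear map
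$A\mapsto A^\flat\in\fg^*$ with $A^\flat(A)=|A|^2$. For each $z\in B$ the map
\begin{equation}\label{twistor}
 \fg\to\nu_z\oplus\SF_z,\qquad A\mapsto([A],[A^\flat])
\end{equation}
is a real linear isomorphism. Indeed the dimensions agree, and if $[A]=0$ and
$A^\flat\in\nu_z^*$, then $A^\flat(A)=0$.

{\it Step 1: an auxiliary bundle on $G$.}
Let $\mathrm{Pol}_d$ be the space of forms of degree $d$ on $\bigwedge^rV$. By
Serre's theorems we can fix $d\geq1$ such that $\nu^*\ox\SO(d)$ is generated by
global sections, say $l$ of them, and every section of $\SO(d)|_B$ comes from
$\mathrm{Pol}_d$. On $G$, the bundle $\SN=\SO(-d)^l$ is a subbundle of the
trivial bundle $(\mathrm{Pol}_d^*)^l$. The $l$ sections lift to a constant
linear map $\vartheta:(\mathrm{Pol}_d^*)^l\to\fg^*$ with
$\vartheta(\SN_z)=\nu_z^*$ for all $z\in B$. Extend $\vartheta$ to
$H=(\mathrm{Pol}_d^*)^l\oplus\fg^*$ by the identity of $\fg^*$, and put
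$$ \SK=(H\ox\SO_G)/\SN . $$
The action of $\operatorname{GL}(V)$ on $G$ lifts to $\SK$, and $\vartheta$
induces an exact sequence
$$ 0\to\SP\to\SK|_B\to\SF\to0 . $$
The bundle $\SP$ is generated by $\ker\vartheta\subset H$, since
$\vartheta^{-1}(\nu_z^*)=\ker\vartheta+\SN_z$.

We claim that $\SK$ is a subbundle of $\SU^j$ for some $j$, that is, that $\SK^*$
is a quotient of $S^j$. Now $\SK^*$ is a sum of trivial bundles and of copies of
the bundle $\mathcal M$ whose fibre at $p$ consists of the forms in
$\mathrm{Pol}_d$ vanishing at $p$. The trivial line bundle is a quotient of
$S\ox V^*$. The map
$$ S\ox{\textstyle\bigwedge^{r+1}}V^*\ox\mathrm{Pol}_{d-1}\to\mathcal M,
 \qquad v\ox\xi\ox f\mapsto(\iota_v\xi)f $$
is also onto. To see this, take a basis of $V$ whose first $r$ vectors
$v_1,\dots,v_r$ span $S_p$. The fibre $\mathcal M_p$ is spanned by multiples of
the Pl\"ucker coordinates $v^I$ with $I\neq\{1,\dots,r\}$. Each such $I$ misses
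some $i\leq r$, and then $v^I=\pm\iota_{v_i}v^{I\cup\{i\}}$. This proves the
claim.

{\it Step 2: the family.}
Take $T$ large. The total space $Y$ of $\SU^{jT}\to G$ is the open subset of
$\Gr(r,N'')$, $N''=N'+jT$, formed by the graphs of the linear maps
$S_p\to\C^{jT}$. By Lemma \ref{cda}, a space $\A_1$ of sections of $\SU^{jT}$ on
$G$ packs $\SU^{jT}/\SK^T=(\SU^j/\SK)^T$.

On $B$ consider $\SP'=\SP\oplus\SK^{T-1}\subset\SK^T$. It contains $\SP^T$ with
quotient $\SF^{T-1}$. Lemma \ref{cda} shows that $\SP^T$ is packed, and that
$\SF^{T-1}$ is packed by the space $H^{T-1}$ of sections of $\SP'$. So some
space $\A_2$ packs $\SP'$.

The quotient $\SK^T|_B/\SP'$ is $\SF$. For $A\in\fg$ let $\lambda_A$ be the
section of $\SK^T$ given by $(A^\flat,0,\dots,0)\in H^T$. Its class in $\SF$ is
$[A^\flat]$. For $a=(A,\gamma,\beta)\in\fg\times\A_1\times\A_2$ define
$$ \psi_a:B\to Y,\qquad
 \psi_a(z)=e^A\cdot\big(\lambda_A(z)+\beta(z)\big)+\gamma(e^Az), $$
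where the dot is the action on $\SK^T$. This map is holomorphic in $z$, and
$\psi_a(z)$ is a graph over $S_{e^Az}$. Composing with $e^A:S_z\to S_{e^Az}$ we
get $\psi_a=\Gr(s_a)$, for sections $s_a$ of $\C^{N''}\ox\SU|_B$ which are smooth
in $a$. The map $\psi_0$ is the inclusion.

{\it Step 3: separation.}
Consider the smooth map of total spaces
$$ \Psi:\fg\times\SP'\to\SK^T,\qquad
 \Psi(A,\xi)=e^A\cdot(\lambda_A(z)+\xi)\quad(\xi\in\SP'_z). $$
It restricts to the inclusion on $\{0\}\times B$, where $B$ is the zero section.
At such a point its differential is the identity on $T_zB\oplus\SP'_z$, and it
induces the isomorphism \eqref{twistor} on the quotients. Hence $\Psi$ is a
bi-Lipschitz diffeomorphism near $\{0\}\times B$.

Let $A$ run through a cubic lattice of mesh $\e$, and let $\gamma$ and $\beta$
run through $\e$-separated sets given by the two packings, all three in small
balls. Take two different triples. If $\gamma\neq\gamma'$, consider the function
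on $Y$ which sends a point $y$ over $p\in G$ to the norm of $y-\gamma(p)$ modulo
$\SK^T_p$. It is uniformly Lipschitz on compact sets, it vanishes on
$\psi_a(B)$, and it is at least $\e$ on $\psi_{a'}(B)$. If $\gamma=\gamma'$,
subtract $\gamma$ and apply $\Psi^{-1}$. The two images become
$\{A\}\times\beta(B)$ and $\{A'\}\times\beta'(B)$, which are at distance at
least $c\e$. In both cases $\psi_a(B)$ and $\psi_{a'}(B)$ are at distance at
least $c\e$.

The number of triples is at least $c\,\e^{-2q}$, where
$$ q=\dim_\C\fg+\rk(\SU^{jT}/\SK^T)+\rk\SP'=\rk\nu+\rk\SU^{jT}=\dim_\C Y-n . $$
Rescaling $\e$ by a constant finishes the proof.
\end{proof}

\subsection{Tori of arbitrary period}
Give $\C^n$ its standard form $\omega_0$, and put
$\Lambda=\sqrt{6\pi}\,\Z[i]^n$ and $B_m=\C^n/m\Lambda$. Let $L_0\to B_1$ be an
exterior product of line bundles of degree $3$, with a metric of curvature
$-i\omega_0$. We use the same letter for its pull-backs to $B_m$ and to $\C^n$.
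In the next statement it is essential that $N_1$ and $C_1$ do not depend on $m$.

\begin{proposition}\label{tori}
There are $N_1$ and $C_1$, depending only on $n$ and $r$, with the following
property. For all $N\geq N_1$ and $m\geq1$, the pair $(B_m,\C^r\ox L_0)$ has a
packing family $s_a$ in $\Gr(r,N)$ such that the last $N-N_1$ components of
$s_0$ vanish and the singular values of $s_0$ lie in $[C_1^{-1},C_1]$.
\end{proposition}

\begin{proof}
The bundle $L_0$ is very ample on $B_m$. By generic projection, $2n+2$ of its
sections embed $B_m$. Tensoring with $\C^r$ we get a section $u_m$ of
$\C^{N'}\ox\C^r\ox L_0$, with $N'=r(2n+2)$, such that $\Gr(u_m)$ is an embedding.
Scale it so that $|u_m|\leq1$. Apply Proposition \ref{packB} to the embedding
$\Gr(u_1)$ of $B_1$. This gives a packing family $s'_a$ in $\Gr(r,N'')$, and we
put $N_1=N''+N'$.

For $N\geq N_1$ the bundle $\C^{N-N''}\ox\C^r\ox L_0$ on $B_1$ is a sum of at
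least $2n+2$ copies of $L_0$. By Lemma \ref{cda} it is packed by a space of
sections $\beta$. On $B_m$ define
$$ s_{a,\beta}=\big(s'_a,\ (u_m,0)+\beta\big). $$
The assertions on $s_{0,0}$ are clear. Let $a$ and $\beta$ run through
$\e$-separated sets in balls of radius $\delta$. The number of pairs is at least
$c\,\e^{-(2D-2n)}$.

Suppose that $\Gr(s_{a,\beta})(z)$ and $\Gr(s_{a',\beta'})(z')$ are at a small
distance $\eta$, with $(a,\beta)\neq(a',\beta')$. The constants may now depend on
$m$. If $a\neq a'$, projection to the first block gives $\eta\geq c\e$. If
$a=a'$, the first block shows that $z$ and $z'$ are at distance at most $C\eta$
in $B_1$. The second block shows that they are at distance at most
$C(\eta+\delta)$ in $B_m$. For $\eta$ and $\delta$ small the two distances are
therefore equal. Hence $\Gr(s_{a,\beta})(z)$ and $\Gr(s_{a,\beta'})(z)$ are at
distance at most $C\eta$. They are graphs over the same plane, so
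$\e\leq|\beta(z)-\beta'(z)|\leq C\eta$.
\end{proof}

\subsection{Linear coordinates in the remaining directions}
A linear map $w:\C^{N_2}\to\C^T$ defines a section $p\mapsto w(p)=w|_{S_p}$ of
$\SU^T$ on $\Gr(r,N_2)$. We now show that all but a bounded number of the
directions of $\SU^T$ can be described by a constant vector space of such
sections.

\begin{lemma}\label{linear}
Let $G=\Gr(r,N_2)$ with $N_2>r$. There is an integer $e=e(n,r,N_2)$ such that for
every large $T$ we can write $2rT=2nh+q$ with $0\leq q\leq e$, and find real
subspaces $\W'\subset\W$ and $\A$ of $\operatorname{Hom}(\C^{N_2},\C^T)$, and
$c>0$, with the following properties.
\begin{enumerate}
\item $\dim_\R\W=2nh$, and $|w(p)|\geq c|w|$ for all $w\in\W$ and $p\in G$.
\item For $0<\e\leq1$ the unit ball of $\A$ contains at least $c\,\e^{-q}$
elements, any two of which satisfy $|w(p)+\gamma(p)-\gamma'(p)|\geq\e$ for all
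$w\in\W$ and $p\in G$.
\item $\W'$ has codimension at most $e$ in $\W$, and
$|w(p)+\gamma(p)|\geq c|w|$ for all $w\in\W'$, $\gamma\in\A$ and $p\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof ``bounded'' means bounded independently of $T$. Put
$D_2=\dim_\C G$. For a globally generated bundle of rank $f\geq D_2$ on $G$, a
dimension count shows that $f-D_2$ generic sections from a generating space are
everywhere independent, and that $f+D_2$ generic ones generate it.

Write $T=2D_2T'+T''$ with $N_2\leq T''<N_2+2D_2$. Then $\SU^{T'}$ has a trivial
subbundle whose quotient $F$ has rank $D_2$ and is generated by $2D_2$ sections
of $\SU^{T'}$. Taking $2D_2$ copies, we obtain a space $\W_0$ of sections of
$\SU^T$ which trivializes a subbundle with quotient $F^{2D_2}\oplus\SU^{T''}$.
This quotient has bounded rank. By Lemma \ref{cda} it is packed by a space $\A_0$
of sections of $\SU^T$ of bounded dimension. Split $\W_0=\W\oplus\W_1$ over $\R$,
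with $\dim\W$ divisible by $2n$ and $\dim\W_1<2n$, and put $\A=\A_0+\W_1$. Then
(1) holds. For (2), add to the sections of the packing the points of a cubic
lattice in $\W_1$.

All the elements of $\A$ take values in a complex subspace $Z\subset\C^T$ of
bounded dimension. The set
$$ \Sigma=\{w\in\W:\ w(S_p)\subset Z\text{ for some }p\in G\} $$
is a semialgebraic cone. By (1) its real dimension is at most
$2D_2+2r\dim_\C Z$. A generic subspace $\W'\subset\W$ of this codimension meets
$\Sigma$ only at $0$. By compactness, the distance from $w(p)$ to $\SU_p\ox Z$ is
at least $c|w|$ for $w\in\W'$. This gives (3).
\end{proof}

\section{Embeddings of optimal thickness}\label{optimal}

We shall cut $M$ into cells. Each cell is wrapped many times around one of the
tori of Proposition \ref{tori}, and its different turns are pulled apart by a
slowly varying function $w$ with values in $\W$. Near the walls between the
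cells the periodic structure is lost, and there $w$ alone has to separate
distant points. The next result provides the cells and the function $w$. It is
proved in Subsection \ref{cellsproof}. Euclidean spaces carry the maximum norm.

\begin{proposition}\label{cells}
Let $e\geq1$ and $h\geq h_0(n,e)$ be integers. There are a subspace
$W'\subset\R^{2nh}$ of codimension at least $e$ and constants $c,C_0>0$ such
that the following holds. Let $K$ be a large integer, let
$K^h\leq\lambda\leq K^{h+e}$, and give $M$ the distance $\lambda d_1$. Then there
are $(C_0/K)$-Lipschitz maps $\theta:M\to[0,\infty)$ and $w:M\to\R^{2nh}$, with
$|w|\leq C_0$, such that:
\begin{enumerate}
\item The set $\{\theta>0\}$ is a disjoint union of at most
$C_0(\lambda/K^h)^{2n}$ open sets, called cells, of diameter at most $C_0K^h$.
\item If $x,y$ are at distance at least $C_0$ and lie in the same cell, then
$|w(x)-w(y)|\geq c/K$.
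\item If $x,y$ are at distance at least $C_0$ and $\theta(x)\leq1$, then either
$|w(x)-w(y)|\geq1$, or $w(x)-w(y)\in W'$ and $|w(x)-w(y)|\geq c/K$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{main}\,(2)}
\mbox{}

{\it Step 1: the dimensions.}
Put $N_3=2n+r+1$, which satisfies \eqref{range}. Apply Proposition \ref{lll} with
$R_k=\log k$. We get a regular sequence $\sigma_k$ of sections of
$\C^{N_3}\ox E_k$ and, by Lemma \ref{criterion}, a number $\rho_0\in(0,1)$ such
that
\begin{equation}\label{wall}
 d(\Gr(\sigma_k)(x),\Gr(\sigma_k)(y))\geq
 \begin{cases} c\,d_k(x,y), & d_k(x,y)\leq\rho_0,\\
 c\,(\log k)^{-2n}, & \rho_0\leq d_k(x,y)\leq\log k.\end{cases}
\end{equation}
Let $N_2=N_1+N_3$, $G=\Gr(r,N_2)$ and $D_2=\dim_\C G>2n$. Write $N=N_2+T$, so
that $D=D_2+rT$, and apply Lemma \ref{linear}. The number
$$ Q=2(D_2-n)+q=2D-2n-2nh $$
is greater than $2n$ and is bounded in terms of $n$ and $r$. Enlarge $e$,
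depending only on $n$ and $r$, so that $Q<2ne$. Since $h\to\infty$ with $T$,
there is $N_0(n,r)$ such that for $N\geq N_0$ Lemma \ref{linear} applies and
$h\geq h_0(n,e)$. Fix such an $N$. Identify $\R^{2nh}$ with $\W$ by a linear
isomorphism taking $W'$ into $\W'$, and use the maximum norm on $\W$. Let $c_1$
be the constant of Lemma \ref{linear}\,(1).

{\it Step 2: cells and labels.}
We use constants $\mu,m,\delta,A$, chosen in this order. Below, $c$ and $C$ are
independent of these four. The constants $c',C'$ and the terms $o(\cdot)$ may
depend on them. Let $\mu\geq1$. Its value will be fixed in Step 5 in terms of
unprimed constants only.

Choose $m$ so that the injectivity radius of $B_m$ exceeds $4C_0\mu$. Let $s_a$
be the packing family for $B_m$ in $G$ given by Proposition \ref{tori}. Choose
$\delta$ so small that, for $|a|\leq\delta$,
\begin{itemize}
\item the singular values of $s_a$ lie in $[(2C_1)^{-1},2C_1]$;
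\item $|\frac{d}{dt}s_{ta}|\leq1$ for $0\leq t\leq1$;
\item the maps $\Gr(s_a)$ are uniformly bi-Lipschitz embeddings of $B_m$.
\end{itemize}
We also ask that $\delta\leq1$, and that $|\gamma(p)|\leq c_1/4$ for all $p\in G$
and all $\gamma\in\A$ with $|\gamma|\leq\delta$. Put
$$ K=\lceil A\,k^{n/(2D-2n)}\rceil,\qquad\lambda=\sqrt k/\mu . $$
Then $c'K^{h+Q/2n}\leq\lambda\leq C'K^{h+Q/2n}$, so Proposition \ref{cells}
applies for $k$ large. Its distance is $d_k/\mu$. Thus $\theta$ and $w$ are
$C_0/(\mu K)$-Lipschitz for $d_k$. Since $Q>2n$, every cell $U$ satisfies
\begin{equation}\label{small}
 \diam(U,g)\leq C_0K^h/\lambda=o(1/K),\qquad\text{and also}\quad k^{-1/2}=o(1/K).
\end{equation}

Take the separated sets of parameters $a$ and of sections $\gamma$ given, for
$\e=1/K$, by Proposition \ref{tori} and by Lemma \ref{linear}\,(2), in the balls
of radius $\delta$. There are at least $c'K^Q$ pairs $(a,\gamma)$, with $c'$
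independent of $A$. The number of cells is at most
$C_0k^nK^{-2nh}\leq C_0A^{-(2D-2n)}K^Q$. So for $A$ large we can assign different
pairs $(a_U,\gamma_U)$ to different cells $U$.

{\it Step 3: a nearly holomorphic section.}
For each cell $U$ take a Darboux chart for $\omega$ centred at a point of $U$ and
complex linear at that point. These charts can be chosen on balls of a fixed
$g$-radius, with uniform bounds. Multiply the chart by $\sqrt k$ and call the
result $z$. On the chart $L^{\ox k}$ is isomorphic to $z^*L_0$ as a hermitian
bundle with connection, since the curvatures agree. Trivialize $E$ by radial
parallel transport. In this way the $s_a$ become sections of $\C^{N_2}\ox E_k$
over $U$. On $U$ the structure $J$ differs from the standard one by
$O(\diam(U,g))$, and the connection form of $E$ is $O(k^{-1/2})$. By
\eqref{small}, $|\bbd s_a|=o(1/K)$ on $U$, uniformly in $U$ and $|a|\leq\delta$.

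Take smooth monotone functions $\chi_1,\chi_2,\chi_3$ of $\theta$, each constant
on both sides of one interval. The function $\chi_1$ goes from $0$ to $1$ on
$[\frac17,\frac27]$, $\chi_2$ goes from $1$ to $0$ on $[\frac37,\frac47]$, and
$\chi_3$ goes from $0$ to $1$ on $[\frac57,\frac67]$. On the cell $U$ put
$$ u=\chi_1\,s_{\chi_3a_U}+\chi_2\,(0,\sigma_k),\qquad \xi=w+\chi_3\gamma_U , $$
where $\sigma_k$ occupies the last $N_3$ components. On $\{\theta=0\}$ put
$u=(0,\sigma_k)$ and $\xi=w$. Then $u$ is a Lipschitz section of
$\C^{N_2}\ox E_k$ on all of $M$, and $\xi$ is a Lipschitz map from $M$ to
$\operatorname{Hom}(\C^{N_2},\C^T)$. Observe that
\begin{enumerate}
\item[(a)] for $\theta\leq\frac37$, the last $N_3$ components of $u$ are
$\sigma_k$;
\item[(b)] for $\frac27\leq\theta\leq\frac57$, the first $N_1$ components of $u$
are those of $s_0$;
\item[(c)] for $\theta\geq\frac47$, $u=s_{\chi_3a_U}$.
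\end{enumerate}
In particular the singular values of $u$ lie in $[c,C]$. The same holds for the
section
$$ \tilde s=(u,\ \xi\circ u) $$
of $\C^N\ox E_k$. In $\bbd\tilde s$, the terms containing a derivative of $w$ or
$\theta$ are at most $C/(\mu K)$. The other terms are $o(1/K)$. Also
$|\nabla\tilde s|\leq C'$. By Lemma \ref{correct}, the sections
$\hat s_k=\Pi_k\tilde s$ are asymptotically holomorphic, they are holomorphic in
the K\"ahler case, and they differ from $\tilde s$ by at most
$C/(\mu K)+o(1/K)$. Put $\tilde\phi=\Gr(\tilde s)$ and $\phi_k=\Gr(\hat s_k)$.
Then
\begin{equation}\label{error}
 d(\phi_k(x),\tilde\phi(x))\leq\frac{C_2}{\mu K}+o(1/K)\qquad(x\in M),
\end{equation}
with $C_2$ independent of $\mu,m,\delta,A$.

{\it Step 4: separation by $\tilde\phi$.}
Put $\psi=\Gr(u):M\to G$. The point $\tilde\phi(x)$ is the value at $\psi(x)$ of
the section $\xi(x)$ of $\SU^T$. It lies in a fixed compact part of the total
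space of $\SU^T$, and the sections $\xi(x)$ are uniformly Lipschitz on $G$.
Therefore
\begin{equation}\label{split}
 d(\tilde\phi(x),\tilde\phi(y))\geq
 c\,d(\psi(x),\psi(y))+c\,\big|(\xi(x)-\xi(y))(\psi(x))\big| .
\end{equation}
We claim that, with $c_2$ independent of $\mu,m,\delta,A$,
\begin{equation}\label{far}
 d(\tilde\phi(x),\tilde\phi(y))\geq c_2/K\qquad\text{if }d_k(x,y)\geq C_0\mu .
\end{equation}
Suppose first that $\theta(x),\theta(y)\geq1$, with $x\in U$ and $y\in U'$.
\begin{itemize}
\item If $a_U\neq a_{U'}$, then $\psi(x)$ and $\psi(y)$ lie on two tori which are
at distance at least $1/K$.
\item If $\gamma_U\neq\gamma_{U'}$, the last term of \eqref{split} is at least
$c/K$ by Lemma \ref{linear}\,(2).
\item Otherwise $U=U'$ and $\xi(x)-\xi(y)=w(x)-w(y)$. The last term is at least
$c/K$ by Proposition \ref{cells}\,(2) and Lemma \ref{linear}\,(1).
\end{itemize}
Suppose next that, say, $\theta(x)\leq1$, and apply Proposition
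\ref{cells}\,(3). If $|w(x)-w(y)|\geq1$, then
$|(\xi(x)-\xi(y))(p)|\geq c_1/2$ for all $p$, by the choice of $\delta$. In the
other case Lemma \ref{linear}\,(3) bounds this quantity below by $c/K$. This
proves \eqref{far}.

Now let $d_k(x,y)\leq C_0\mu$. Along a shortest geodesic from $x$ to $y$ the
function $\theta$ varies by at most $C/K$. So one of (a), (b), (c) holds along
the whole geodesic. In case (a) we project to the last $N_3$ components of $u$
and use \eqref{wall}. In cases (b) and (c) the geodesic lies in a single cell,
and by the choice of $m$ the points $z(x)$ and $z(y)$ are at distance at least
$\frac12d_k(x,y)$ in $B_m$. We then use that the $\Gr(s_a)$ are bi-Lipschitz, and
that $\chi_3$ varies by at most $C/K$ between $x$ and $y$. In all cases, by
\eqref{split},
\begin{equation}\label{near}
 d(\tilde\phi(x),\tilde\phi(y))+\frac{C'}K\geq
 \begin{cases} c'\,d_k(x,y), & d_k(x,y)\leq\rho_0,\\
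 c'\,(\log k)^{-2n}, & \rho_0\leq d_k(x,y)\leq C_0\mu.\end{cases}
\end{equation}

{\it Step 5: conclusion.}
Fix $\mu\geq\max\{1,8C_2/c_2\}$. By \eqref{error}, for $k$ large the estimate
\eqref{far} holds for $\phi_k$ with $c_2/2$ in place of $c_2$, and \eqref{near}
holds for $\phi_k$ with a larger $C'$. The second derivatives of $\phi_k$ are
bounded. So for a unit vector $v\in T_xM$ and $0<t\leq\rho_0$,
$$ c't-C'/K\leq d(\phi_k(x),\phi_k(\exp_xtv))\leq t\,|d\phi_k(v)|+C't^2 . $$
Fixing $t$ small and taking $k$ large gives $|d\phi_k(v)|\geq c'/2$. Thus
$\hat s_k$ is regular. Let $\rho$ be its constant in Lemma \ref{criterion}. Since
$K$ grows like a power of $k$, the estimates \eqref{far} and \eqref{near} for
$\phi_k$ give $d(\phi_k(x),\phi_k(y))\geq c_2/(2K)$ whenever $d_k(x,y)\geq\rho$.
Hence $\phi_k$ is an embedding and
$$ \tau(\phi_k)\geq\frac{c_2}{4K}\geq c'\,k^{-n/(2D-2n)} . $$
The assertion on the volume of the tubes follows from \eqref{tube}.
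\hfill$\Box$

\subsection{Proof of Proposition \ref{cells}}\label{cellsproof}
Put $b=4n+1$. A smooth triangulation and general position give a bi-Lipschitz
homeomorphism from $M$ onto a compact polyhedron $P\subset\R^b$, with the
distance of $\R^b$. After a rotation and a translation, no coordinate $x_i$ is
constant on a $2n$-simplex of $P$, and all coordinates are positive on $P$.
Choose generic linear forms $l_1,\dots,l_{2n-1}$, so that
$(l_1,\dots,l_{2n-1},x_i)$ is injective on every $2n$-simplex, for every $i$. We
identify $M$ with $\lambda P$. This only changes the constants.

Put $R=K^h$ and $\|t\|=\operatorname{dist}(t,R\Z)$. Define functions from $\R^b$
to $[0,R/2]$ by
$$ t_0(x)=\min_i\|x_i\|,\qquad t_j(x)=\|l_j(x)\|\quad(1\leq j\leq2n-1), $$
and let $\theta=t_0/K$. The cells are the non-empty intersections of $M$ with the
open cubes of the grid $R\Z^b$. Since $\lambda\geq R$, property (1) holds.

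{\it Step 1: a colouring.}
Say that $x,y\in M$ {\it conflict} if $|x-y|\leq2R$ and $|t_j(x)-t_j(y)|\leq2$
for $0\leq j\leq2n-1$. We construct a $C$-Lipschitz map $f:M\to\R^{m_1}$, with
$m_1=2^{b+1}$ and $|f|\leq1$, such that
\begin{equation}\label{colour}
 |f(x)-f(y)|\geq c_3\quad\text{if $x,y$ conflict and }|x-y|\geq2,
\end{equation}
where $c_3>0$ is independent of $K$ and $\lambda$.

Join two different points $p,p'\in\Z^b$ by an edge if there are conflicting
$x,y$ with $|x-p|<1$ and $|y-p'|<1$. This graph has bounded degree. Indeed, fix
$p$. Then $y$ is within $3R$ of $p$, and $|t_j(y)-t_j(p)|\leq C$. So each
$l_j(y)$, and one of the coordinates $y_i$, is confined to a bounded number of
intervals of bounded length. By the choice of the $l_j$, in each simplex this
confines $y$ to a bounded number of sets of bounded diameter.

We can therefore colour the points $p$ with roots of unity $\zeta_p$ of a fixed
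order, so that adjacent points have different colours. Let
$\varphi:\R^b\to[0,1]$ be Lipschitz, equal to $1$ for $|x|\leq\frac12$ and to $0$
for $|x|\geq1$. For each class $\kappa\in\Z^b/2\Z^b$ put
$$ f_\kappa(x)=\sum_{p\in\kappa}\zeta_p\,\varphi(x-p)\in\C . $$
At most one term is non-zero. Let $f=(f_\kappa)_\kappa$. Given $x,y$ as in
\eqref{colour}, choose $p$ with $|x-p|\leq\frac12$, and let $\kappa$ be its
class. Then $f_\kappa(x)=\zeta_p$, while $f_\kappa(y)$ is zero or a positive
multiple of another colour. This proves \eqref{colour}.

{\it Step 2: lattice paths.}
Let $\Gamma$ be an injective unit speed path along the edges of a standard
integer lattice. At any time at most one coordinate of $\Gamma$ is not an
integer. Disjoint edges are at distance at least $1$, so
\begin{equation}\label{path}
 |\Gamma(t)-\Gamma(t')|<1\ \Longrightarrow\ |t-t'|\leq2 .
\end{equation}
We use two such paths. The first, $\Gamma$ in $\R^h$, equals $(t,0,\dots,0)$ for
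$0\leq t\leq4K$. After that it stays in the cube
$(4K,0,\dots,0)+[0,K-1]^h$ and visits all its lattice points. Its length exceeds
$R/2$. The second, $\Gamma'$, stays in $[0,K-1]^{e+1}$ and visits all the lattice
points of that cube. For $K$ large its length exceeds $x_i/R$ for all $x\in M$
and all $i$, because $\lambda/R\leq K^e$. Put
$$ I(x)=K^{-1}\big(\Gamma'(x_1/R),\dots,\Gamma'(x_b/R)\big)\in\R^{m_2},
 \qquad m_2=b(e+1). $$
By \eqref{path}, $|I(x)-I(y)|<1/K$ implies $|x-y|\leq2R$.

{\it Step 3: the map $w$.}
Let $h_0=1+3m_1+m_2+e$. For $h\geq h_0$ write
$\R^h=\R\times(\R^{m_1})^3\times\R^{m_2}\times\R^{h'}$, with $h'\geq e$. Let
$\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,2]$ and to $0$ on
$[3,\infty)$. Define $w=(w_0,\dots,w_{2n-1})\in(\R^h)^{2n}$ by
\begin{align*}
 w_0&=\frac{\Gamma(t_0)}K+\frac{(0,f,f,f,0,0)}{10K}+\chi(\theta)\,(0,0,0,0,I,0),\\
 w_j&=\frac{\Gamma(t_j)}K\qquad(j\geq1).
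\end{align*}
This map is bounded and $(C/K)$-Lipschitz. Let $W'$ be the subspace on which the
last $h'$ coordinates of $w_0$ vanish. Where $\theta\leq4$, the first coordinate
of $w_0$ equals $\theta$, and $w\in W'$. Elsewhere that coordinate is at least
$4$.

Fix $0<\eta<\min\{1,c_3\}/10$. Suppose that $|w(x)-w(y)|\leq\eta/K$, and that
either $x,y$ lie in the same cell or $\theta(x),\theta(y)\leq2$. We show that
$|x-y|<2$.

First, $|x-y|\leq2R$. This is clear in the first case, and in the second it
follows by looking at the block $I$. Next, $|t_j(x)-t_j(y)|\leq2$ for $j\geq1$, by
\eqref{path}. The same holds for $t_0$. If $\theta(x)$ or $\theta(y)$ is at most
$3$, this is read from the first coordinate of $w_0$. Otherwise $\chi(\theta)$
vanishes at both points, so
$|\Gamma(t_0(x))-\Gamma(t_0(y))|\leq\eta+\frac15<1$ and \eqref{path} applies. Thus
$x$ and $y$ conflict.

In at least one of the three blocks $\R^{m_1}$, both $\Gamma(t_0(x))$ and
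$\Gamma(t_0(y))$ have integer coordinates. In that block we get
$|v+\frac1{10}(f(x)-f(y))|\leq\eta$ for an integer vector $v$. As $|f|\leq1$, this
forces $v=0$. So $|f(x)-f(y)|\leq10\eta<c_3$, and \eqref{colour} gives $|x-y|<2$.

This proves (2). It also proves (3) when $\theta(y)\leq2$, since then $w(x)$ and
$w(y)$ lie in $W'$. If $\theta(x)\leq1$ and $\theta(y)\geq2$, the first
coordinates of $w_0(x)$ and $w_0(y)$ differ by at least $1$. \hfill$\Box$

\begin{thebibliography}{LMM20}

\bibitem[Au97]{Au97} D. Auroux, {\it Asymptotically holomorphic families of
symplectic submanifolds}, Geom. Funct. Anal. {\bf 7} (1997), 971--995.

\bibitem[Au01]{Au01} D. Auroux, {\it Estimated transversality in symplectic
geometry and projective maps}, in Symplectic Geometry and Mirror Symmetry, World
Scientific, 2001; arXiv:math/0010052.

\bibitem[BR03]{BR03} J.-C. Belfiore, G. Rekaya, {\it Quaternionic lattices for
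space-time coding}, Proc. IEEE Information Theory Workshop, Paris, 2003.

\bibitem[BU00]{BU00} D. Borthwick, A. Uribe, {\it Nearly K\"ahlerian embeddings
of symplectic manifolds}, Asian J. Math. {\bf 4} (2000); arXiv:math/9812041.

\bibitem[Do96]{Do96} S. K. Donaldson, {\it Symplectic submanifolds and
almost-complex geometry}, J. Differential Geom. {\bf 44} (1996), 666--705.

\bibitem[EK06]{EK06} P. Elia, K. R. Kumar, S. A. Pawar, P. V. Kumar, H.-F. Lu,
{\it Explicit space-time codes achieving the diversity-multiplexing gain
tradeoff}, IEEE Trans. Inform. Theory {\bf 52} (2006); arXiv:cs/0602054.

\bibitem[EL75]{EL75} P. Erd\H os, L. Lov\'asz, {\it Problems and results on
3-chromatic hypergraphs and some related questions}, in Infinite and Finite
Sets, North-Holland, 1975, 609--627.

\bibitem[GG12]{GG12} M. Gromov, L. Guth, {\it Generalizations of the
Kolmogorov--Barzdin embedding estimates}, Duke Math. J. {\bf 161} (2012);
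arXiv:1103.3423.

\bibitem[LMM20]{LMM20} W. Lu, X. Ma, G. Marinescu, {\it Optimal convergence speed
of Bergman metrics on symplectic manifolds}, J. Symplectic Geom. {\bf 18} (2020);
arXiv:1702.00974.

\bibitem[MM07]{MM07} X. Ma, G. Marinescu, {\it Holomorphic Morse Inequalities and
Bergman Kernels}, Progress in Mathematics 254, Birkh\"auser, 2007.

\bibitem[MM08]{MM08} X. Ma, G. Marinescu, {\it Generalized Bergman kernels on
symplectic manifolds}, Adv. Math. {\bf 217} (2008), 1756--1815.

\bibitem[MM15]{MM15} X. Ma, G. Marinescu, {\it Exponential estimate for the
asymptotics of Bergman kernels}, Math. Ann. {\bf 362} (2015), 1327--1347.

\bibitem[MPS]{MPS} V. Mu\~noz, F. Presas, I. Sols, {\it Almost holomorphic
embeddings in Grassmannians with applications to singular symplectic
submanifolds}, J. Reine Angew. Math. {\bf 547} (2002); arXiv:math/0002212.

\bibitem[SRS03]{SRS03} B. A. Sethuraman, B. Sundar Rajan, V. Shashidhar, {\it
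Full-diversity, high-rate space-time block codes from division algebras}, IEEE
Trans. Inform. Theory {\bf 49} (2003), 2596--2616.

\bibitem[SZ02]{SZ02} B. Shiffman, S. Zelditch, {\it Asymptotics of almost
holomorphic sections of ample line bundles on symplectic manifolds}, J. Reine
Angew. Math. {\bf 544} (2002); arXiv:math/0212180.

\bibitem[Su12]{Su12} J. Sun, {\it Expected Euler characteristic of excursion sets
of random holomorphic sections on complex manifolds}, Indiana Univ. Math. J.
{\bf 61} (2012); arXiv:1103.4598.

\end{thebibliography}

\end{document}
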